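\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ph}{\mathcal{PH}^1_{\omega}}
\newcommand{\dw}{\operatorname{Diff}^1_{\omega}(M)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Entropy of generic symplectic diffeomorphisms]{A Short Proof of the Catalan--Horita Lower Bound for the Entropy of Generic Symplectic Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Catalan and Horita proved that the topological entropy of a $C^1$-generic non-Anosov symplectic diffeomorphism is at least every Lyapunov exponent of a hyperbolic periodic point in the unbreakable center bundle. We give a short proof, which uses one perturbation and creates no homoclinic tangency. The perturbation is a translation on each of many small balls near a periodic orbit, and the resulting horseshoe is given by an explicit series.
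\end{abstract}

\maketitle

\section{Introduction}

Topological entropy measures the complexity of a diffeomorphism $f$ of a compact manifold by counting orbits. If $N(n,\eps)$ is the largest number of orbit segments of length $n$ that can be told apart with precision $\eps$, then
$$
h_{top}(f)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log N(n,\eps).
$$
Lyapunov exponents measure complexity through the growth of tangent vectors. At a periodic point $p$ of period $\tau(p)$ they are the numbers $\tau(p)^{-1}\log|\mu|$, where $\mu$ is an eigenvalue of $Df^{\tau(p)}(p)$. This note is about a lower bound for the entropy in terms of such exponents. We need some notation to state it.

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2d$, and let $\dw$ be the space of its symplectic diffeomorphisms with the $C^1$ topology. For $f\in\dw$, $v\in T_xM$ and $j\in\Z$ we write
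$$
|v|_j=|Df^j(x)v|.
$$
Given nonzero continuous $Df$-invariant subbundles $F,G$ of $TM$, we say that $F$ \emph{dominates} $G$ if there are $C>0$ and $0<\theta<1$ such that
\begin{equation}\label{e.dom}
\frac{|w|_j}{|w|_i}\le C\theta^{\,j-i}\,\frac{|v|_j}{|v|_i}
\end{equation}
for all $x\in M$, all nonzero $v\in F(x)$ and $w\in G(x)$, and all $j\ge i$. Then $F\oplus G$ is a \emph{dominated splitting}. A continuous invariant subbundle that has no dominated splitting is called \emph{unbreakable}.

The map $f$ is \emph{partially hyperbolic} if $TM=E^s\oplus E^c\oplus E^u$, where each bundle dominates the preceding ones, $E^s$ is uniformly contracted and $E^u$ is uniformly expanded. It is \emph{Anosov} if the same holds with $E^c$ omitted. Following \cite{CH}, for $0<m<d$ we let $\ph(m)$ be the set of partially hyperbolic maps with unbreakable center of dimension $2m$. As usual in the symplectic setting, $\dim E^s=\dim E^u$. (For a non-Anosov map with unbreakable center this is automatic, by Theorem~\ref{t.bv} below.) We let $\ph(d)$ be the complement of the closure of the set of all Anosov or partially hyperbolic maps, and in this case we put $E^c=TM$. Writing $\sigma$ for the spectral radius, we define for $f\in\ph(m)$
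$$
S_m(f)=\sup\left\{\frac1{\tau(p)}\log\sigma\big(Df^{\tau(p)}|E^c(p)\big)\colon p\text{ hyperbolic periodic point of }f\right\}.
$$

Newhouse \cite{N} showed that, for a generic non-Anosov area-preserving surface diffeomorphism, the entropy is at least the positive exponent of each hyperbolic periodic point. Catalan and Tahzibi \cite{CT} extended this to every dimension, using the smallest positive exponent. Catalan and Horita replaced it with the largest center exponent, and theirs is the theorem we prove.

\begin{mainthm}[Catalan and Horita \cite{CH}]\label{t.entropy}
For all $f$ in a residual subset $\mathcal R$ of $\dw$ and all $0<m\le d$, if $f\in\ph(m)$ then
$$
h_{top}(f)\ge S_m(f).
$$
\end{mainthm}

The proof in \cite{CH} uses periodic linear systems with transitions \cite{BDP,HT} to produce diagonalizable periodic points and small angles. It then creates a tangency between strong invariant manifolds, flattens it, and applies Newhouse's snake perturbation.

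Stronger estimates, involving sums of positive exponents, were later found by Catalan \cite{C} for $m=d$, and by Buzzi, Crovisier and Fisher \cite{BCF}, who also treat invariant subbundles. These works too go through homoclinic tangencies. In \cite{C} the spectrum is first adjusted by means of transitions. The construction in \cite{BCF} rests on the techniques of \cite{BB,G} for changing the spectrum and creating tangencies, whose conservative versions are developed in a separate paper \cite{BCF2}. We do not recover these stronger estimates. Nor do we need or reprove the trichotomy that is also established in \cite{CH}.

Our proof uses no transitions, no normal form for the spectrum, no Franks or pasting lemma, no strong invariant manifolds and no tangencies. Besides textbook hyperbolic theory it quotes two general facts, both of which also underlie \cite{CH}: generically every homoclinic class is the whole manifold, and domination implies partial hyperbolicity for symplectic maps.

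Section~\ref{s.prelim} states these facts and proves two elementary lemmas. Section~\ref{s.entropy} selects the periodic orbits we work with and reduces Theorem~\ref{t.entropy} to Proposition~\ref{p.estimate}. Section~\ref{s.chains} draws the one consequence of unbreakability that we need, and Section~\ref{s.proof} proves Proposition~\ref{p.estimate}.

\medskip

Here is the idea. Since $E^c$ is unbreakable, there is an orbit segment of some length $\ell$ along which \emph{any} center direction can be moved to \emph{any} other by small steps. Take a hyperbolic periodic point $q$, of very large period $n$, whose orbit follows this segment and spends almost all the remaining time near the orbit of $p$. Put $P=Df^n(q)$ and let $\lambda$ be the largest center exponent of $p$. Then there are center vectors $u$ and $s$ that are contracted by about $e^{-\lambda n}$ under $P^{-1}$ and $P$, respectively. Along the segment we move the points $u,2u,\dots,Nu$ to $s,2s,\dots,Ns$, and we carry a ball around each of them \emph{by translation}. The $C^1$-size of this perturbation does not depend on $N$. On the balls the return map is $ku+w\mapsto P(ks+w)$, whose derivative is still the hyperbolic map $P$. Hence the points
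$$
\sum_{i\ge0}k_iP^{-i}u+\sum_{i\ge1}k_{-i}P^is,\qquad k_i\in\{1,\dots,N\},
$$
form a horseshoe with $N$ symbols, provided they lie in the balls. They do so for $N$ almost as large as $e^{\lambda n}$.

Several ingredients have well-known sources. Exchanging two directions by small steps when neither dominates the other goes back to Millionshchikov \cite{Mi} and Ma\~n\'e \cite{Ma}; see also Bochi and Viana \cite{BV2}. Proposition~\ref{p.chains} is a variant of Selgrade's theorem \cite{S} in which no jumps are allowed in the base. Building an affine horseshoe in a small neighborhood of a long periodic orbit is the strategy of \cite{BCF}, and Lemma~\ref{l.balls} takes the place of the snake of \cite{N}. To our knowledge, the new point is to use translations, which keep the hyperbolicity of the unperturbed orbit and so make a tangency unnecessary.

\section{Preliminaries}\label{s.prelim}

We fix a Riemannian metric compatible with $\omega$. Each $T_xM$ can then be identified with $\R^{2d}$ by a linear map that preserves both the inner product and the symplectic form. In measuring $C^1$-distances, we compare tangent spaces at nearby points by parallel transport.

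\subsection{Hyperbolic sets and homoclinic classes}
Hyperbolic sets are compact and invariant by convention. We use the following standard properties of a hyperbolic set $\Lambda$; see \cite[\S6.4, \S18.1, \S18.2]{KH}.
\begin{itemize}
\item The maximal invariant set in a small compact neighborhood of $\Lambda$ is hyperbolic.
\item \emph{Shadowing.} A periodic pseudo-orbit of length $n$ in $\Lambda$, with small jumps, is followed by the orbit of a fixed point of $f^n$. The error tends to zero with the size of the jumps.
\item \emph{Persistence.} A diffeomorphism that is $C^1$-close to $f$ on a fixed neighborhood of $\Lambda$ has a nearby hyperbolic set on which it is conjugate to $f|\Lambda$.
\end{itemize}

The \emph{homoclinic class} $H(p,f)$ of a hyperbolic periodic point $p$ is the closure of the set of transverse intersections of the stable and unstable manifolds of its orbit. It always contains a point whose forward orbit is dense in it.

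\begin{theorem}[Arnaud, Bonatti and Crovisier {\cite[Theorem 1]{ABC}}]\label{t.abc}
There is a residual set $\mathcal R_0\subset\dw$ such that $H(p,f)=M$ for every $f\in\mathcal R_0$ and every hyperbolic periodic point $p$ of $f$.
\end{theorem}

\subsection{Dominated splittings}
The next result, applied to $f$ or $f^{-1}$, shows that $E^c=TM$ is unbreakable when $f\in\ph(d)$.

\begin{theorem}[Bochi and Viana {\cite[Theorem 11]{BV}}]\label{t.bv}
Let $f\in\dw$ and $TM=F\oplus G$, where $F$ dominates $G$ and $\dim F\le\dim G$. Then $f$ has an Anosov or partially hyperbolic splitting with $E^u=F$, $E^s\oplus E^c=G$ and $\dim E^s=\dim E^u$.
\end{theorem}

We also need the familiar fact that domination passes from a dense orbit to its closure.

\begin{lemma}\label{l.closure}
Let $E$ be a continuous invariant subbundle and let $x$ have a dense forward orbit. Suppose that $E(x)=F\oplus G$ with $F,G\neq\{0\}$, and that \eqref{e.dom} holds for all nonzero $v\in F$, $w\in G$ and all $j\ge i\ge i_0$. Then $E$ has a dominated splitting.
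\end{lemma}

\begin{proof}
Given $y\in M$, choose $n_k\to\infty$ such that $f^{n_k}(x)\to y$ and such that $Df^{n_k}F$ and $Df^{n_k}G$ converge to subspaces $F_y,G_y$ of $E(y)$. The pair $(F_y,G_y)$ satisfies \eqref{e.dom} for all integers $j\ge i$. In particular $F_y\cap G_y=\{0\}$, so $E(y)=F_y\oplus G_y$.

Let $(F',G')$ be another pair in $E(y)$ with the same dimensions and the same property. If $G'\ne G_y$, take $w\in G_y\setminus G'$ and $w'\in G'\setminus G_y$. Since $w$ has a nonzero component in $F'$, we have $|w|_j/|w'|_j\to\infty$ as $j\to+\infty$. By symmetry this ratio also tends to $0$, which is absurd. So $G'=G_y$, and negative iterates give $F'=F_y$ in the same way. The property is closed and invariant, so this uniqueness makes $F_y$ and $G_y$ continuous and invariant.
\end{proof}

\subsection{A symplectic perturbation}
The next lemma is our only perturbation tool. What matters is that $\delta$ does not depend on $N$.

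\begin{lemma}\label{l.balls}
For every $\eps>0$ there is $0<\delta<1/4$ with the following property. If $a,b\in\R^{2d}$ satisfy $|b-a|<\delta|a|$ and $N\ge1$, then there is a compactly supported symplectic diffeomorphism $h$ of $\R^{2d}$ such that $\|Dh-\Id\|\le\eps$ everywhere and
$$
h(ka+w)=kb+w\qquad\text{for }k=1,\dots,N\text{ and }|w|\le|a|/8.
$$
\end{lemma}

\begin{proof}
After conjugating by a homothety we may assume $|a|=1$. We write Hamiltonian vector fields as $J\nabla H$, with $J$ the standard complex structure. Put $\zeta=J^{-1}(b-a)$ and $a_t=a+t(b-a)$ for $0\le t\le1$, so that $3/4<|a_t|<5/4$. The quadratic form
$$
Q_t(w)=\frac{\langle\zeta,w\rangle\langle a_t,w\rangle}{|a_t|^2}-\frac{\langle\zeta,a_t\rangle\langle a_t,w\rangle^2}{2|a_t|^4}
$$
satisfies $\nabla Q_t(a_t)=\zeta$ and $\|D^2Q_t\|\le4\delta$.

Fix a smooth function $\chi$ equal to $1$ on the unit ball and supported in the ball of radius $2$, and let $Q_t^R(w)=\chi(w/R)Q_t(w)$. Since $Q_t^R(w)=R^2Q_t^1(w/R)$, we have $\|D^2Q_t^R\|\le C_0\delta$ for all $R>0$, where $C_0$ depends only on $\chi$. Let $h$ be the time-one map of the Hamiltonian
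$$
H_t(w)=Q_t^{2N}(w)-\sum_{k=1}^NQ_t^{1/8}(w-ka_t).
$$
The terms of the sum have disjoint supports, so $\|D^2H_t\|\le2C_0\delta$. By Gronwall's inequality $\|Dh-\Id\|\le e^{2C_0\delta}-1$, which is at most $\eps$ for small $\delta$. For $1\le k\le N$ and $|w|\le1/8$,
$$
\nabla H_t(ka_t+w)=\nabla Q_t(ka_t+w)-\nabla Q_t(w)=k\zeta .
$$
Thus $t\mapsto ka_t+w$ is a trajectory, and $h(ka+w)=kb+w$.
\end{proof}

\section{Entropy estimates: proof of Theorem \ref{t.entropy}}\label{s.entropy}

Let $E$ be a nonzero continuous invariant subbundle of $TM$, and let $p$ be a hyperbolic periodic point of period $\tau$. We set
$$
\lambda_E(p)=\frac1\tau\log\min\big\{\sigma(Df^{\tau}|E(p)),\ \sigma(Df^{-\tau}|E(p))\big\}.
$$
We first record that periodic orbits near a homoclinic orbit of $p$ inherit this rate.

\begin{lemma}\label{l.periodic}
Let $z$ be a transverse homoclinic point of the orbit of $p$, not on that orbit, and let $0<\beta<\lambda_E(p)$. There are hyperbolic periodic points $q$, arbitrarily close to $z$ and of arbitrarily large minimal period $n$, and unit vectors $u,s\in E(q)$, such that $P=Df^n(q)$ satisfies
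\begin{equation}\label{e.tails}
\sum_{i\ge1}|P^{-i}u|\le e^{-\beta n}\qquad\text{and}\qquad\sum_{i\ge1}|P^is|\le e^{-\beta n}.
\end{equation}
\end{lemma}

\begin{proof}
The union $\Lambda_0$ of the orbits of $p$ and $z$ is a hyperbolic set. Let $\Lambda$ be the hyperbolic maximal invariant set in a small compact neighborhood of it. Replacing $p$ by an iterate and choosing $0\le\nu<\tau$, we may assume that $f^{k\tau}(z)\to p$ and $f^{-k\tau-\nu}(z)\to p$ as $k\to\infty$. Shadowing the periodic pseudo-orbit
$$
f^{-k\tau-\nu}(z),\ \dots,\ z,\ \dots,\ f^{k\tau-1}(z)
$$
gives, for large $k$, a periodic point $q\in\Lambda$ that tends to $z$ as $k\to\infty$. Its minimal period is $n=2k\tau+\nu$, because $z$ is isolated in $\Lambda_0$ and occurs only once in the list. Moreover, for each neighborhood $W$ of $p$ there is $l$ such that, for all large $k$,
\begin{equation}\label{e.stay}
f^{i\tau}(q)\in W\qquad\text{for }l\le i\le2k-l.
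\end{equation}

Fix $\beta<\gamma<\lambda_E(p)$ and put $L=Df^\tau|E(p)$. Write $E(p)=V_1\oplus V_2$, where $V_1$ corresponds to the eigenvalues of $L$ of largest modulus and $V_2$ to the others, if any. For suitable norms on these spaces,
$$
\|L^{-1}|V_1\|^{-1}>\max\{e^{\gamma\tau},\|L|V_2\|\}.
$$
So every linear map close to $L$ preserves the cone $\{v_1+v_2\colon|v_2|\le|v_1|\}$ and, on this cone, multiplies $|v_1|$ by at least $e^{\gamma\tau}$. In a trivialization of $E$ near $p$, this applies to $Df^\tau|E(y)$ for all $y$ in a small neighborhood $W$ of $p$. The stretch of orbit in \eqref{e.stay} omits a bounded number of iterates, so
$$
\|P|E(q)\|\ge c\,e^{\gamma n}
$$
with $c>0$ independent of $k$.

Since $E(q)$ is $P$-invariant, it is the sum of its intersections with the stable and unstable spaces of $P$. As $q\in\Lambda$, the projections onto these spaces are bounded independently of $k$. Also, for large $k$, the maps $P$ and $P^{-1}$ contract the stable and the unstable space, respectively, by a factor of at most $1/2$. Hence there is a unit unstable vector $u\in E(q)$ with $|P^{-1}u|\le c'e^{-\gamma n}$, where $c'$ is independent of $k$. For large $k$,
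$$
\sum_{i\ge1}|P^{-i}u|\le2c'e^{-\gamma n}\le e^{-\beta n}.
$$
The same argument with $L^{-1}$ and $P^{-1}$ gives $s$.
\end{proof}

Theorem~\ref{t.entropy} rests on the following proposition, proved in Section~\ref{s.proof}.

\begin{proposition}\label{p.estimate}
Let $f\in\dw$, let $p$ be a hyperbolic periodic point with $H(p,f)=M$, and let $E$ be an unbreakable subbundle. If $0<\alpha<\lambda_E(p)$, then every neighborhood $\mathcal U$ of $f$ in $\dw$ contains a map that has a hyperbolic set of topological entropy larger than $\alpha$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.entropy}]
Let $\mathcal O_\alpha\subset\dw$ be the set of maps that have a hyperbolic set of entropy larger than $\alpha$. It is open by persistence, so its boundary is closed and nowhere dense. With $\mathcal R_0$ as in Theorem~\ref{t.abc}, the set
$$
\mathcal R=\mathcal R_0\setminus\bigcup_{\alpha\in\mathbb Q,\ \alpha>0}\partial\mathcal O_\alpha
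$$
is therefore residual.

Let $f\in\mathcal R\cap\ph(m)$ and let $p$ be a hyperbolic periodic point of period $\tau$. The bundle $E^c$ is unbreakable, by definition if $m<d$ and by Theorem~\ref{t.bv} if $m=d$. The spectrum of the symplectic map $Df^\tau(p)$ is invariant under $\mu\mapsto1/\mu$. By domination, the eigenvalues on $E^c(p)$ are the middle $2m$ in order of modulus, so they have the same symmetry. Thus
$$
\lambda_{E^c}(p)=\frac1\tau\log\sigma(Df^\tau|E^c(p)).
$$
For rational $0<\alpha<\lambda_{E^c}(p)$, Proposition~\ref{p.estimate} puts $f$ in the closure of $\mathcal O_\alpha$. Since $f\notin\partial\mathcal O_\alpha$, we get $f\in\mathcal O_\alpha$, and so $h_{top}(f)>\alpha$. Taking the supremum over $\alpha$ and $p$ gives $h_{top}(f)\ge S_m(f)$.
\end{proof}

\section{Joining directions in an unbreakable bundle}\label{s.chains}

In this section $E$ is a continuous invariant subbundle and $0<\delta<1$ is fixed.

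\begin{definition}
A \emph{$\delta$-chain of length $\ell$} at $x$ is a sequence of nonzero vectors $v_0,\dots,v_\ell\in E(x)$ such that
$$
|v_j-v_{j-1}|_j<\delta\,|v_{j-1}|_j\qquad\text{for }j=1,\dots,\ell.
$$
It \emph{joins} $u$ to $w$ if $v_0=u$ and $v_\ell$ is a multiple of $w$.
\end{definition}

All the vectors lie in one fiber, but the $j$th step is measured after transport to $f^j(x)$. A chain can always be prolonged by repeating its last vector. Our goal is the following.

\begin{proposition}\label{p.chains}
Suppose that $f$ has a dense forward orbit and that $E$ is unbreakable. Then there are a nonempty open set $U\subset M$ and $\ell\ge1$ such that, for all $y\in U$ and all nonzero $u,w\in E(y)$, some $\delta$-chain of length $\ell$ at $y$ joins $u$ to $w$.
\end{proposition}

We begin by showing that reachable vectors dominate unreachable ones.

\begin{lemma}\label{l.switch}
Let $u,v,w\in E(x)$ be nonzero. Suppose that a $\delta$-chain of length $i-1$ joins $u$ to $v$, and that no $\delta$-chain joins $u$ to $w$. Then \eqref{e.dom} holds for all $j\ge i$, with $C=8/\delta^3$ and $\theta=(1+\delta^2/3)^{-1}$.
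\end{lemma}

\begin{proof}
Rescale $v$ so that it is the last vector of the given chain. For $j\ge i$ and $t\in\R$ we have $|v+tw|_j\ge\delta|v|_j$. Otherwise $t\neq0$, and we could wait at $v$ and step to $-tw$ at time $j$. The triangle inequality now gives
\begin{equation}\label{e.angle}
|tw|_j\le\frac2\delta\,|v+tw|_j .
\end{equation}
For $j\ge i$ put
$$
t_j=\frac{\delta|v|_i}{2|w|_i}\,\theta^{\,i-j},\qquad v_j=v+t_jw.
$$
These vectors prolong the chain. Indeed $|v_i-v|_i=\frac\delta2|v|_i$, and for $j>i$, by \eqref{e.angle},
$$
|v_j-v_{j-1}|_j=\frac{\delta^2}3\,|t_{j-1}w|_j\le\frac{2\delta}3\,|v_{j-1}|_j.
$$
Since $w$ cannot be reached, the step from $v_{j-1}$ to $t_{j-1}w$ is not allowed at any time $j>i$. Using \eqref{e.angle} again,
$$
|v|_j\ge\delta\,|v_{j-1}|_j\ge\frac{\delta^2}2\,t_{j-1}|w|_j
=\frac{\delta^3}4\,\theta^{\,i-j+1}\,\frac{|v|_i}{|w|_i}\,|w|_j .
$$
As $\theta>1/2$, this gives \eqref{e.dom} for $j>i$. The case $j=i$ is trivial.
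\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.chains}]
Let $x$ have a dense forward orbit, and fix a nonzero $u\in E(x)$. For $\ell\ge1$ let $R_\ell$ be the set of nonzero vectors to which $u$ is joined by a $\delta$-chain of length $\ell$. These sets are open, increasing, and invariant under multiplication by nonzero scalars. Let $R$ be their union. We claim that $R=E(x)\setminus\{0\}$.

Let $F$ be a maximal subspace of $E(x)$ with $F\setminus\{0\}\subset R$. It is nonzero because $u\in R$. By compactness of its unit sphere, $F\setminus\{0\}\subset R_{\ell_0}$ for some $\ell_0$. Consider the subspace
$$
G=\Big\{w\in E(x)\colon\lim_{j\to+\infty}|w|_j/|v|_j=0\text{ for all nonzero }v\in F\Big\}.
$$
Clearly $F\cap G=\{0\}$, and $E(x)\setminus R\subset G$ by Lemma~\ref{l.switch}.

If $w\in E(x)\setminus F$, the maximality of $F$ gives $v\in F$ with $w+v\notin R$, and hence $w+v\in G$. This shows that $E(x)=F\oplus G$. If in addition $w\in G$, then $v\in F\cap G=\{0\}$, so $w\notin R$. Therefore, by Lemma~\ref{l.switch}, inequality \eqref{e.dom} holds for all nonzero $v\in F$, $w\in G$ and all $j\ge i>\ell_0$. Since $E$ is unbreakable, Lemma~\ref{l.closure} forces $G=\{0\}$. So $F=E(x)$, which proves the claim.

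Now consider the compact space of triples $(y,u,w)$, where $y\in M$ and $u,w$ are unit vectors of $E(y)$. Let $X_\ell$ be the set of triples for which a $\delta$-chain of length $\ell$ joins $u$ to $w$. The sets $X_\ell$ increase, and they are open because chains are defined by strict inequalities. By the claim they cover the fiber over $x$. By compactness, one of them contains this fiber, and hence all the fibers over a neighborhood $U$ of $x$. Rescaling the chains removes the restriction to unit vectors.
\end{proof}

\section{Proof of Proposition \ref{p.estimate}}\label{s.proof}

We build the horseshoe in the tangent spaces along a periodic orbit, and then move it to $M$ at a very small scale.

\subsection*{Step 1. Choice of the orbit}
Take $\eps>0$ such that $\phi\circ f\in\mathcal U$ for every symplectic $\phi$ within $C^1$-distance $2\eps$ of the identity. Let $\delta$ be given by Lemma~\ref{l.balls}. Since $H(p,f)=M$, the map $f$ has a dense forward orbit. So Proposition~\ref{p.chains} provides $U$ and $\ell$, and $U$ contains a transverse homoclinic point $z$ of the orbit of $p$, not on that orbit. Set
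$$
K=\sup_M\max\{\|Df\|,\|Df^{-1}\|\},\qquad B=(2K^2)^\ell,\qquad\rho=\frac1{8B}.
$$
Fix $\alpha<\beta<\lambda_E(p)$ and take $q\in U$, $n$, $P$, $u$ and $s$ from Lemma~\ref{l.periodic}. We choose $n>\ell$ so large that the integer $N=\lfloor e^{\alpha n}\rfloor+1$ satisfies
\begin{equation}\label{e.N}
N(1+B)e^{-\beta n}<\rho .
\end{equation}

Let $v_0=u,v_1,\dots,v_\ell$ be a $\delta$-chain at $q$ that joins $u$ to $s$. Each application of $Df$ changes lengths by a factor between $1/K$ and $K$, and each step of the chain changes them by a factor between $1/2$ and $2$. So $|v_{j-1}|_j\ge(2K)^{-\ell}$ for $1\le j\le\ell$, and $|v_\ell|_\ell\le(2K)^\ell$. It follows that
\begin{equation}\label{e.bounds}
|v_\ell|\le B,\qquad\text{and}\qquad|w|_j\le\tfrac18|v_{j-1}|_j\quad\text{for }|w|\le\rho,\ 1\le j\le\ell.
\end{equation}

\subsection*{Step 2. The model return map}
Write $q_j=f^j(q)$ and $A_j=Df(q_{j-1})$. For $1\le j\le\ell$, let $h_j$ be the diffeomorphism of $T_{q_j}M$ given by Lemma~\ref{l.balls} for $a=Df^j(q)v_{j-1}$, $b=Df^j(q)v_j$ and our $N$. By \eqref{e.bounds},
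$$
h_j\big(Df^j(q)(kv_{j-1}+w)\big)=Df^j(q)(kv_j+w)
$$
for $1\le k\le N$ and $|w|\le\rho$. For $\ell<j\le n$ let $h_j$ be the identity. Then the diffeomorphism
$$
\Phi=(h_n\circ A_n)\circ\dots\circ(h_1\circ A_1)
$$
of $T_qM$ satisfies
\begin{equation}\label{e.affine}
\Phi(ku+w)=P(kv_\ell+w)\qquad\text{for }1\le k\le N,\ |w|\le\rho.
\end{equation}

\subsection*{Step 3. The horseshoe}
For $\mathbf k=(k_i)\in\{1,\dots,N\}^{\Z}$ define
$$
\pi(\mathbf k)=\sum_{i\ge0}k_iP^{-i}u+\sum_{i\ge1}k_{-i}P^iv_\ell .
$$
Recall that $v_\ell$ is a multiple of $s$ of length at most $B$. By \eqref{e.tails} the series converges uniformly, so $\pi$ is continuous. By \eqref{e.tails} and \eqref{e.N}, we have $\pi(\mathbf k)=k_0u+w$ with $|w|<\rho$. So \eqref{e.affine} gives
$$
\Phi(\pi(\mathbf k))=\sum_{i\ge0}k_{i+1}P^{-i}u+\sum_{i\ge1}k_{1-i}P^iv_\ell=\pi(T\mathbf k),
$$
where $T$ is the left shift. The balls of radius $\rho$ around $u,2u,\dots,Nu$ are disjoint, and $\Phi^i(\pi(\mathbf k))$ lies in the one around $k_iu$. Hence $\pi$ is injective, and it conjugates the full shift on $N$ symbols to the restriction of $\Phi$ to the image $\Gamma$ of $\pi$. By \eqref{e.affine}, $D\Phi=P$ at every point of $\Gamma$. Since $P$ is hyperbolic, $\Gamma$ is a hyperbolic set of $\Phi$, with entropy $\log N$.

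\subsection*{Step 4. Back to the manifold}
Choose symplectic charts $\psi_j$, from a neighborhood of $0$ in $T_{q_j}M$ to a neighborhood of $q_j$, with $\psi_j(0)=q_j$, $D\psi_j(0)=\Id$ and $\psi_n=\psi_0$. For $r>0$ put $\psi_{j,r}(w)=\psi_j(rw)$. The points $q_1,\dots,q_n$ are distinct and the $h_j$ have compact support. So for small $r$ there is a symplectic diffeomorphism $\phi_r$ of $M$ equal to $\psi_{j,r}\circ h_j\circ\psi_{j,r}^{-1}$ near each $q_j$ and to the identity elsewhere.

Conjugation by a homothety does not change the bound $\|Dh_j-\Id\|\le\eps$. The supports shrink to the points $q_j$, where the derivatives of the charts are isometries. Hence $\phi_r$ is within $C^1$-distance $2\eps$ of the identity for small $r$, and
$$
g_r=\phi_r\circ f\in\mathcal U.
$$

Because $f$ is $C^1$, the maps $\psi_{j,r}^{-1}\circ f\circ\psi_{j-1,r}$ converge to $A_j$ as $r\to0$, in the $C^1$ topology on compact sets. Consequently
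$$
\psi_{0,r}^{-1}\circ g_r^n\circ\psi_{0,r}\longrightarrow\Phi
$$
in the same sense. By the persistence of $\Gamma$, for small $r$ the map $g_r^n$ has a hyperbolic set near $q$ with entropy $\log N$. The union of its $n$ iterates under $g_r$ is a hyperbolic set of $g_r$, with entropy
$$
\frac1n\log N>\alpha .
$$
This proves Proposition~\ref{p.estimate}, and with it Theorem~\ref{t.entropy}. \qed

\begin{thebibliography}{99}

\bibitem{ABC} M.-C. Arnaud, C. Bonatti and S. Crovisier, \emph{Dynamiques symplectiques g\'en\'eriques}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1401--1436.

\bibitem{BB} J. Bochi and C. Bonatti, \emph{Perturbation of the Lyapunov spectra of periodic orbits}, Proc. London Math. Soc. \textbf{105} (2012); arXiv:1004.5029.

\bibitem{BV} J. Bochi and M. Viana, \emph{Lyapunov exponents: how frequently are dynamical systems hyperbolic?}, in Modern Dynamical Systems and Applications, Cambridge Univ. Press, 2004, 271--297.

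\bibitem{BV2} J. Bochi and M. Viana, \emph{The Lyapunov exponents of generic volume-preserving and symplectic maps}, Ann. of Math. \textbf{161} (2005), 1423--1485.

\bibitem{BDP} C. Bonatti, L. J. D\'{\i}az and E. R. Pujals, \emph{A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources}, Ann. of Math. \textbf{158} (2003), 355--418.

\bibitem{BCF} J. Buzzi, S. Crovisier and T. Fisher, \emph{The entropy of $C^1$-diffeomorphisms without a dominated splitting}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1606.01765.

\bibitem{BCF2} J. Buzzi, S. Crovisier and T. Fisher, \emph{Local perturbations of conservative $C^1$ diffeomorphisms}, Nonlinearity \textbf{30} (2017).

\bibitem{C} T. Catalan, \emph{A link between topological entropy and Lyapunov exponents}, Ergodic Theory Dynam. Systems \textbf{39} (2019); arXiv:1601.04025.

\bibitem{CH} T. Catalan and V. Horita, \emph{$C^1$-genericity of symplectic diffeomorphisms and lower bounds for topological entropy}, arXiv:1310.5162.

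\bibitem{CT} T. Catalan and A. Tahzibi, \emph{A lower bound for topological entropy of generic non-Anosov symplectic diffeomorphisms}, Ergodic Theory Dynam. Systems \textbf{34} (2014); arXiv:1011.2441.

\bibitem{G} N. Gourmelon, \emph{Generation of homoclinic tangencies by $C^1$-perturbations}, Discrete Contin. Dyn. Syst. \textbf{26} (2010), 1--42.

\bibitem{HT} V. Horita and A. Tahzibi, \emph{Partial hyperbolicity for symplectic diffeomorphisms}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 641--661.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.

\bibitem{Ma} R. Ma\~n\'e, \emph{Oseledec's theorem from the generic viewpoint}, Proceedings of the International Congress of Mathematicians (Warsaw, 1983), 1269--1276.

\bibitem{Mi} V. M. Millionshchikov, \emph{A proof of the attainability of the central exponents of linear systems}, Siberian Math. J. \textbf{10} (1969).

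\bibitem{N} S. Newhouse, \emph{Topological entropy and Hausdorff dimension for area preserving diffeomorphisms of surfaces}, Ast\'erisque \textbf{51} (1978), 323--334.

\bibitem{S} J. F. Selgrade, \emph{Isolated invariant sets for flows on vector bundles}, Trans. Amer. Math. Soc. \textbf{203} (1975), 359--390.

\end{thebibliography}

\end{document}
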